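# The Cost of Finite Batteries in Energy Harvesting Status Update Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study status update systems powered by one or several finite batteries. The cost may be an age penalty, an estimation error, or any other quantity accumulated over regenerative frames. Let $J_B$ be the optimal average cost when the capacities are proportional to $B$, and let $g(\mu)$ be the optimum when the harvest rates $\mu$ are imposed only as average constraints. We prove that $B(J_B-g(\mu))$ converges for every $\mu$ and that $B^2(J_B-g(\mu))$ converges for almost every $\mu$. Both limits are given by a variational problem built from the local shape of $g$ and the covariance of the net energy flow. No smoothness of the costs or uniqueness of optimal policies is assumed. For a single signal-aware sensor with Poisson energy arrivals, we also find an optimal policy for every battery size. For a Wiener process, the minimum mean-square error is $\frac1{6\mu}\big(1+\frac{25\pi^2}{9B^2}+o(B^{-2})\big)$.

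**Index Terms:** Age of information; remote estimation; energy harvesting; battery capacity; optimal stopping; renewal systems.

## I. INTRODUCTION

The *Age of Information* (AoI) at a monitor is the time that has passed since its freshest sample was taken [1]. A sensor that lives on harvested energy must keep this age low while its battery fills and empties at random. Bacinoglu, Sun, Uysal and Mutlu [2] solved this problem for one sensor with Poisson energy arrivals and a non-decreasing age penalty. They showed that the optimal age thresholds fall as the battery fills, and that the penalty at the smallest threshold equals the optimal cost.

Two questions remain behind that work. First, age is a substitute for the error that an application cares about, and a sensor that watches its signal can act on the error itself. What is the optimal policy then? Second, a designer has to choose the batteries, often for several interacting nodes. Many such systems are understood under an average energy constraint. How much is lost when that constraint is replaced by finite batteries?

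We answer the first question exactly for a broad class of signals. We answer the second with sharp asymptotic constants for general regenerative systems with any number of batteries.

### A. Contributions

- For networks, we determine the coefficient of $1/B$ in the optimal cost at every harvest rate, and the coefficient of $1/B^2$ at almost every harvest rate (Theorem 1). The converse covers all online policies.
- We evaluate these coefficients in several cases (Proposition 1). With one battery, the second-order loss is $\pi^2\sigma^4g''(\mu)/(2B^2)$, where $\sigma^2$ is the variance rate of harvested minus spent energy.
- We solve signal-aware sampling for every $B$ (Theorem 2). The penalty process need not be deterministic, monotone or Markov. The monotone structure and the full-battery identity of [2] both extend to this setting.

### B. Paper Organization

Section II reviews earlier work and Section III gives the models. Section IV states the results, Section V works out examples, and Section VI concludes. Proofs are in the Appendix.

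## II. RELATED WORK

Optimal age thresholds for a finite battery were obtained in [2] and, in closed form for linear age, by Arafa et al. [3]. Signal-aware sampling of a Wiener process under an average rate constraint was solved in [4]. Nayyar et al. [5] proved that energy-dependent thresholds are optimal over a finite horizon for symmetric unimodal sources.

For large batteries, Wu, Yang and Wu [6] achieved an age gap of $O((\log B)^2/B^2)$. Srivastava and Koksal [7] had achieved the same order for analytic concave utilities. For networks, Huang and Neely [8] achieved a utility gap of $O(1/B)$. These are achievability results without matching converses. The related inverse-square converse for power and delay is due to Berry and Gallager [9].

Our frame model is Neely's renewal system [10] with batteries added. The limiting problem belongs to diffusion control. Its one-dimensional form is treated in [11], the factor $\pi^2$ appears in the Brownian pursuit problem of [12], and the state-constrained equation in several dimensions goes back to Lasry and Lions [13]. What is proved here is that this problem gives the exact loss of a general system, including systems with nonsmooth tradeoffs, singular Hessians and controllable covariances. The proof borrows the idea of mollifying subsolutions from Krylov [14]. The recursion in Theorem 2 is in the spirit of the scalar recursions in [3] and [15].

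## III. SYSTEM MODEL

### A. Systems with Several Batteries

There are $d$ batteries with capacities $Bb_1,\dots,Bb_d$, where $b>0$ is fixed. Put $Q=\prod_i[0,b_i]$. Vector inequalities are componentwise, and $\Sigma:M=\operatorname{tr}(\Sigma M)$.

Time is divided into *frames*. At the start of a frame, everything except the batteries is in a fixed state, and the controller chooses a *rule* from an arbitrary set $\mathcal A$ that does not depend on $B$. A rule specifies all decisions within the frame. Given the rule, the outcome $(T,C,A,H)\ge0$ is independent of the past. It consists of the duration, the cost, and the vectors of spent and harvested energy. Write $S=H-A$.

Energy causality determines which rules are *feasible* at a battery state $e\in BQ$. The next state $e'\in BQ$ satisfies $e'\le e+S$, since overflow loses energy. The controller may also write off stored energy between frames. All kernels and policies are Borel. We assume:

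- **(A1)** Every rule has $\mathbb ET\ge t_0>0$ and $\mathbb EH=\mu\,\mathbb ET$. Each moment of $(T,C,A,H)$ is bounded uniformly over $\mathcal A$.
- **(A2)** For each rule $a$ and state $e$, some rule $a_e$ is feasible at $e$ and can be coupled with $a$ as follows. On the event $\{A\le e,\ e+H\le Bb\}$, the two outcomes agree and $e'=e+S$.
- **(A3)** Some rule is feasible everywhere and has $S\ge0$, $\mathbb ES>0$ and $e'\ge\min\{e+S,Bb-K_0\mathbf 1\}$, where $K_0$ is a constant.

Thus a rule can be followed until a battery interferes, and the batteries can always be recharged. Starting from empty batteries, the optimal cost over online policies is

$$J_B=\inf\ \limsup_{N\to\infty}\frac{\sum_{k\le N}\mathbb EC_k}{\sum_{k\le N}\mathbb ET_k}.\tag{1}$$

For example, consider a slotted network with bounded costs and energies, an idle action, and harvesters driven by an observed finite ergodic Markov chain. Suppose that some system state is reached within a fixed number of slots with probability bounded below, whatever the controller does. This holds if the ages are capped and all transmissions in a slot fail together with probability bounded below. Visits to that state delimit frames with geometric tails. Optional stopping for the Poisson equation of the harvest chain gives $\mathbb EH=\mu\mathbb ET$, and idling gives (A2) and (A3). The model therefore allows scheduling, interference, relaying and continuous power control.

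**Definition 1.** Let $\mathcal K$ be the closed convex hull of the triples $(\mathbb EA,\mathbb EC,\operatorname{Cov}S)/\mathbb ET$ over all rules. Define

$$g(r)=\min\{c:(\rho,c,\Sigma)\in\mathcal K,\ \rho\le r\},$$
$$\mathcal S(r)=\{\Sigma:(\rho,g(r),\Sigma)\in\mathcal K\text{ for some }\rho\le r\}.$$

The *tradeoff function* $g$ is the optimal cost under an average energy constraint. The set $\mathcal S(r)$ contains the covariance rates compatible with that optimum. The set $\mathcal K$ is compact, and $g$ is convex and non-increasing. By (A3), $g$ is finite and continuous near $\mu$.

### B. A Signal-Aware Sensor

As in [2], unit energy arrivals form a Poisson process of rate $\mu$, the battery level is $E(t)\in\{0,\dots,B\}$, and an update is instantaneous and costs one unit. After each update, an independent copy of a *penalty process* $(P_t)_{t\ge0}$ starts. It is nonnegative and right-continuous, with $P_0=0$. It is adapted to a filtration $(\mathcal G_t)$ of signal observations, which is independent of the arrivals, satisfies the usual conditions, and has trivial $\mathcal G_0$.

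A frame ends at an update. A rule is a possibly randomized stopping time $\tau$ of the signal and the arrivals, with finite mean. Its cost is $\int_0^\tau P_t\,dt$, and the objective is (1). In place of (A1)–(A3), we assume:

- **(S1)** For $c>0$, let $L_c(t)=\sup\{r\ge0:\int_t^{t+r}P_s\,ds\le cr\}$. There is a constant $K_c$ with $\mathbb E[L_c(\sigma)\mid\mathcal G_\sigma]\le K_c$ for all finite stopping times $\sigma$.
- **(S2)** $\int_0^\infty e^{-\alpha t}\,\mathbb EP_t^q\,dt<\infty$ for all $\alpha,q>0$.

These say that an unattended penalty grows without bound on average, but subexponentially. They hold for $P_t=p(t)$ whenever $p$ tends to infinity subexponentially.

They also hold for $P_t=|X_t|^2$, where $X$ is a Wiener process in $\mathbb R^m$. The Cameron–Martin formula bounds $\Pr(\int_0^r|x+X_s|^2ds\le2cr)$ by $e^{2c\theta r}(\cosh r\sqrt{2\theta})^{-1/2}$, uniformly in $x$. Taking $\theta$ small and summing over integers $r$ gives (S1).

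## IV. MAIN RESULTS

Fix $\nu$ with $-\nu\in\partial g(\mu)$, and put

$$\omega(z)=g(\mu-z)-g(\mu)-\nu\cdot z\ge0,\qquad \omega_1(u)=\lim_{t\downarrow0}\omega(tu)/t .$$

We call $g$ twice differentiable at $\mu$, with Hessian $\Gamma$, if $\omega(z)=\frac12z^\top\Gamma z+o(|z|^2)$. In that case put $\omega_2(u)=\frac12u^\top\Gamma u$.

**Definition 2.** For $\gamma\in\{1,2\}$, let $\kappa_\gamma$ be the supremum of the numbers $\eta$ for which some function $\phi$, smooth near $Q$, satisfies

$$\nabla\phi(x)\cdot u+\tfrac12\Sigma:\nabla^2\phi(x)+\omega_\gamma(u)\ge\eta\tag{2}$$

for all $x\in Q$, $u\in\mathbb R^d$ and $\Sigma\in\mathcal S(\mu)$.

This is the dual form of the problem of keeping a diffusion inside $Q$ when the drift $u$ costs $\omega_\gamma(u)$ per unit time.

**Definition 3.** The rate $\mu$ is *regular* if $g$ is twice differentiable at $\mu$ and the following holds. For every $u$ and every $\Sigma\in\mathcal S(\mu)$, there are $u_B\to u$ and $\Sigma_B\in\mathcal S(\mu-u_B/B)$ with $\Gamma\Sigma_B\Gamma\to\Gamma\Sigma\Gamma$.

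As $r\to\mu$, all limit points of $\mathcal S(r)$ lie in $\mathcal S(\mu)$. The second condition is therefore automatic if $\Gamma\Sigma\Gamma$ is constant on $\mathcal S(\mu)$.

**Theorem 1.** *Assume (A1)–(A3).*

*(a) For every $\mu$,*
$$J_B=g(\mu)+\kappa_1/B+o(B^{-1}).$$

*(b) For every regular $\mu$,*
$$J_B=g(\mu)+\kappa_2/B^2+o(B^{-2}).$$

*(c) Suppose that $\mu$ sets the sizes of the harvesters. That is, $H=\operatorname{diag}(\mu)\Xi$, and the law of $(T,C,A,\Xi)$ under each rule does not depend on $\mu$. If (A1)–(A3) hold on an open set of rates, then Lebesgue-almost every $\mu$ in that set is regular.*

*Proof.* See Appendices A and B. ∎

The main difficulty in (b) is that $g$ has an expansion at a single point only. Moreover, a singular Hessian lets a policy move the batteries quickly at almost no cost. The converse handles this by applying convexity along each sample path over blocks of order $B^2$. The achievability proof shows that if $J_B$ were too large, a smoothed value function would satisfy (2) with $\eta>\kappa_\gamma$.

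For $w\ne0$, put $\beta_w=\sum_i|w_i|b_i$ and $\sigma_w^2=\min_{\Sigma\in\mathcal S(\mu)}w^\top\Sigma w$. Let $\Gamma^+$ be the pseudoinverse of $\Gamma$.

**Proposition 1.**

*(i) If $\partial g(\mu)$ contains a segment $[p,p+w]$, then $\kappa_1\ge\sigma_w^2/(2\beta_w)$. Equality holds if $\partial g(\mu)$ is that segment. If $g$ is differentiable at $\mu$, then $\kappa_1=0$.*

*(ii) For every nonzero $w$ in the range of $\Gamma$,*
$$\kappa_2\ge\frac{\pi^2\sigma_w^4}{2\beta_w^2\,w^\top\Gamma^+w}.$$
*Equality holds if $\Gamma$ has rank one. If $\Gamma=0$, then $\kappa_2=0$.*

*(iii) For every $\Sigma\in\mathcal S(\mu)$, we have $\kappa_2\le\frac{\pi^2}2\sum_i(\Sigma\Gamma\Sigma)_{ii}/b_i^2$. Equality holds if $\mathcal S(\mu)=\{\Sigma\}$ and both $\Sigma$ and $\Gamma$ are diagonal.*

*Proof.* See Appendix C. ∎

Suppose that the covariances in $\mathcal S(\mu)$ are positive definite. Then the loss has exact order $1/B$ precisely at the corners of $g$. At a regular rate, it has exact order $1/B^2$ precisely when $\Gamma\ne0$.

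### A. Signal-Aware Sampling

We now turn to the model of Section III-B. For a process $f$, define

$$\mathcal T_\alpha[f]_t=\operatorname*{ess\,sup}_{\tau\ge t}\ \mathbb E\Big[\int_t^\tau e^{-\alpha(s-t)}f_s\,ds\,\Big|\,\mathcal G_t\Big],$$

where $\tau$ ranges over stopping times of the signal. Given a trial cost $\lambda$, start from $U^{(0)}=\mathcal T_0[\lambda-P]$. For $n\ge1$, put

$$f^{(n)}=\lambda-P+\mu U^{(n-1)},\qquad \Phi_n(\lambda)=\mathbb E\int_0^\infty e^{-\mu s}f^{(n)}_s\,ds.$$

As long as $\Phi_n(\lambda)<0$, continue with

$$\delta_n=\sup_{\tau<\infty}\frac{\mathbb E\int_0^\tau e^{-\mu s}f^{(n)}_s\,ds}{\mathbb Ee^{-\mu\tau}},\qquad U^{(n)}=\mathcal T_\mu[f^{(n)}+\mu\delta_n].\tag{3}$$

The process $U^{(n)}$ is the gain from postponing an update when the battery has room for $n$ more units. The recursion does not involve $B$.

**Theorem 2.** *Assume (S1) and (S2). For every $B\ge1$, the optimal cost $J_B$ is the unique zero of $\Phi_B$. With $\lambda=J_B$, it is optimal to update at*

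$$\inf\{t\ge0:\ E(t)\ge1,\ U^{(B-E(t))}_t=0\},\tag{4}$$

*where $t$ is measured from the previous update. Moreover, $0\le U^{(0)}\le\dots\le U^{(B-1)}$, so the update regions grow with the battery level.*

*Proof.* See Appendix D. ∎

With a full battery, (4) maximizes $\mathbb E\int_0^\tau(J_B-P_t)\,dt$. For a continuous non-decreasing age penalty, this is the identity $p(\tau_B)=J_B$ of [2].

For this sensor, the tradeoff function is $g(r)=r\inf\{\mathbb E\int_0^\tau P_t\,dt:\mathbb E\tau=1/r\}$.

**Corollary 1.** *Assume (S1) and (S2), and suppose that $g''(\mu)$ exists and is positive. Then the infimum defining $g(\mu)$ is attained by a unique stopping time $\tau^*$, and*

$$\lim_{B\to\infty}B^2\big(J_B-g(\mu)\big)=\frac{\pi^2}{2}\,\mu^2g''(\mu)\,\big(1+\mu^2\operatorname{Var}\tau^*\big)^2.\tag{5}$$

*Proof.* See Appendix E. ∎

## V. EXAMPLES

*Age.* Let $P_t=t$ and $\mu=1$. The recursion gives $\Phi_1=\lambda^2/2-e^{-\lambda}$. With $\tau_1=-\ln(-\Phi_1)$, it then gives

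$$\Phi_2=\lambda^2/2-\lambda-(\lambda+3)e^{-\lambda}+\tau_1+(\tau_1+2)e^{-\tau_1}.$$

The zeros are approximately $0.90$ and $0.72$, in agreement with [2, Table I]. For general $\mu$, (5) gives $J_B=\frac1{2\mu}(1+\pi^2B^{-2}+o(B^{-2}))$.

*Wiener process.* Let $P_t=|X_t|^2$ in $\mathbb R^m$. Itô's formula and Jensen's inequality give

$$2(m+2)\,\mathbb E\int_0^\tau|X_t|^2dt\ge\mathbb E|X_\tau|^4\ge(m\mathbb E\tau)^2,$$

with equality at the exit time of a centered ball. That exit time has squared coefficient of variation $2/(m+2)$. Hence

$$J_B=\frac{m^2}{2(m+2)\mu}\Big[1+\Big(\frac{m+4}{m+2}\Big)^2\frac{\pi^2}{B^2}+o(B^{-2})\Big].$$

For the same small relative loss, a scalar signal-aware sensor needs $5/3$ times the battery of an age-based sensor.

*Several sensors, one signal.* In the setting of Corollary 1, let any of $d$ coordinated sensors send the update. They have independent Poisson harvests of total rate $\mu$ and cannot exchange energy. Near the harvest vector, the tradeoff is $g(\sum_ir_i)$, whose Hessian has rank one. The limit is the right side of (5) divided by $(\sum_ib_i)^2$; see Appendix E. To second order, separate batteries are as good as one merged battery.

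*Sensor and relay.* Suppose that two nodes always spend equal amounts of energy and have independent Poisson harvests of the same rate $\mu$. For any rule set satisfying (A1)–(A3), the tradeoff has the form $g(\min\{r_1,r_2\})$, and $H_1-H_2$ has variance rate $2\mu$. If $g'(\mu)$ exists, Proposition 1(i) gives $\kappa_1=\mu|g'(\mu)|/(b_1+b_2)$. A balanced link with $g'(\mu)\ne0$ thus loses order $1/B$ even when its cost is smooth.

## VI. CONCLUSION

The leading cost of finite storage in a regenerative system can be read from the average-constrained problem. Corners of the tradeoff function produce a $1/B$ term, curvature produces a $1/B^2$ term, and (2) gives both constants. For one signal-aware sensor, a single recursion gives an optimal policy for every battery size.

For networks, our results are asymptotic, and the policies come from a dynamic program over the battery levels rather than from a formula. When $\Gamma=0$, we show that the loss is $o(B^{-2})$ but do not determine its order.

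## REFERENCES

[1] S. Kaul, R. Yates, and M. Gruteser, "Real-time status: How often should one update?" *IEEE INFOCOM*, 2012.

[2] B. T. Bacinoglu, Y. Sun, E. Uysal, and V. Mutlu, "Optimal status updating with a finite-battery energy harvesting source," arXiv:1905.06679.

[3] A. Arafa, J. Yang, S. Ulukus, and H. V. Poor, "Age-minimal transmission for energy harvesting sensors with finite batteries: Online policies," arXiv:1806.07271.

[4] Y. Sun, Y. Polyanskiy, and E. Uysal, "Sampling of the Wiener process for remote estimation over a channel with random delay," arXiv:1707.02531.

[5] A. Nayyar, T. Başar, D. Teneketzis, and V. V. Veeravalli, "Optimal strategies for communication and remote estimation with an energy harvesting sensor," arXiv:1205.6018.

[6] X. Wu, J. Yang, and J. Wu, "Optimal status update for age of information minimization with an energy harvesting source," arXiv:1706.05773.

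[7] R. Srivastava and C. E. Koksal, "Basic performance limits and tradeoffs in energy harvesting sensor nodes with finite data and energy storage," arXiv:1009.0569.

[8] L. Huang and M. J. Neely, "Utility optimal scheduling in energy-harvesting networks," *IEEE/ACM Trans. Netw.*, 2013.

[9] R. A. Berry and R. G. Gallager, "Communication over fading channels with delay constraints," *IEEE Trans. Inf. Theory*, 2002.

[10] M. J. Neely, "Dynamic optimization and learning for renewal systems," arXiv:1011.5942.

[11] B. Ata, J. M. Harrison, and L. A. Shepp, "Drift rate control of a Brownian processing system," *Ann. Appl. Probab.*, 2005.

[12] M. Lifshits and E. Setterqvist, "Energy of taut strings accompanying Wiener process," *Stochastic Process. Appl.*, 2015.

[13] J.-M. Lasry and P.-L. Lions, "Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints," *Math. Ann.*, 1989.

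[14] N. V. Krylov, "On the rate of convergence of finite-difference approximations for Bellman's equations," *St. Petersburg Math. J.*, 1998.

[15] J. M. George and J. M. Harrison, "Dynamic control of a queue with adjustable service rate," *Oper. Res.*, 2001.

[16] L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions*. CRC Press, 1992.

[17] G. Peskir and A. Shiryaev, *Optimal Stopping and Free-Boundary Problems*. Birkhäuser, 2006.

## APPENDIX

The letter $K$ denotes constants that may change from line to line and depend on neither $B$ nor the policy. Replacing $\phi$ by $\theta^{2-\gamma}\phi(\cdot/\theta)$ in (2) shows how $\kappa_\gamma$ depends on the box:

$$\kappa_\gamma(\theta Q)=\theta^{-\gamma}\kappa_\gamma(Q).\tag{6}$$

### A. The Proof of Theorem 1: Converse

*Step 1: Blocks.* Fix a policy and a small $h>0$. In this appendix, $K$ does not depend on $h$. Terms $o(1)$ refer to $B\to\infty$ with $h$ fixed, uniformly over policies and histories.

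Let $\bar T_k,\bar C_k,\bar A_k$ be the means, and $\Sigma_k$ the covariance of $S$, under the rule chosen in frame $k$. Group the frames into blocks, closing a block as soon as $L=\sum\bar T_k$ reaches $hB^2$. A block has at most $hB^2/t_0+1$ frames, and $hB^2\le L\le hB^2+K$. On every sample path,

$$(\bar\rho,\bar c,\bar\Sigma):=L^{-1}\sum(\bar A_k,\bar C_k,\Sigma_k)\in\mathcal K.$$

Condition on the history at the start of a block. Let $Bx$ be the battery state then, and $B(x+D)$ the state at the start of the next block. Put

$$M=B^{-1}\sum(S_k-\mu\bar T_k+\bar A_k),\qquad R=D-M,\qquad z=BR/L.$$

Since $M$ is a sum of martingale differences, (A1) and Burkholder's inequality give, for each fixed $q\ge2$,

$$\mathbb EM=0,\qquad \mathbb EMM^\top=B^{-2}\mathbb E[L\bar\Sigma],\qquad \mathbb E|M|^q\le Kh^{q/2}.\tag{7}$$

As $D$ is bounded, $R$ has bounded moments.

The inequality $e'\le e+S$ gives $\bar\rho\le\mu-z$, so $\bar c\ge g(\mu-z)$. Hence

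$$G:=L(\bar c-g(\mu))-B\nu\cdot R\ \ge\ L\,\omega(z)\ge0.\tag{8}$$

Also,

$$\mathbb E\sum(C_k-g(\mu)T_k)=\mathbb EG+B\nu\cdot\mathbb ED.\tag{9}$$

The last term telescopes over blocks to $O(B)$. Extending a horizon of $N$ frames to the end of a block adds expected cost and time bounded independently of $N$. In particular, $J_B\ge g(\mu)$, which is the converse when $\kappa_\gamma=0$.

*Step 2: A block inequality.* Take $0<\eta<\kappa_\gamma$. By (6), some smooth compactly supported $\phi$ satisfies (2) on an $\varepsilon$-neighborhood $Q'$ of $Q$. We claim that

$$\mathbb E\big[B^{\gamma-2}G+\phi(x+D)-\phi(x)\big]\ge h(\eta-K\sqrt h)-o(1).\tag{10}$$

We may assume that $B^{\gamma-2}\mathbb EG\le2\sup|\phi|+\eta$, since otherwise (10) is immediate.

Then $z$ and $G/L$ tend to zero in mean. Thus $(\bar\rho-\mu)^+\to0$ and $\bar c\to g(\mu)$ in probability. By compactness of $\mathcal K$, the distance from $\bar\Sigma$ to $\mathcal S(\mu)$ tends to zero in probability. Since $\mathcal S(\mu)$ is convex, (7) gives

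$$\mathbb EMM^\top=h\Sigma+o(1)\quad\text{for some }\Sigma\in\mathcal S(\mu).\tag{11}$$

Next, (8) implies

$$B^{\gamma-2}\mathbb EG\ge\mathbb E[h\,\omega_\gamma(R/h)]-o(1).\tag{12}$$

For $\gamma=1$, this follows from $\omega\ge\omega_1$ and homogeneity. For $\gamma=2$, use the expansion of $\omega$ on $\{|R|\le\sqrt B\}$, where $z\to0$ uniformly. The complement contributes $o(1)$ to the right side, because $R$ has a bounded fourth moment.

Put $\ell(y)=\sup_u[-\nabla\phi(y)\cdot u-\omega_\gamma(u)]$. By (2), $\ell$ is finite on $Q'$ and $\frac12\Sigma:\nabla^2\phi-\ell\ge\eta$ there. We show that, whenever $y$ and $y+R$ lie in $Q'$,

$$\phi(y+R)+h\,\omega_\gamma(R/h)\ge\phi(y)-h\ell(y)-Kh^2.\tag{13}$$

For $\gamma=1$, homogeneity forces $\ell=0$, and (13) follows by integrating along the segment. For $\gamma=2$, finiteness forces $\nabla\phi\perp\ker\Gamma$ on $Q'$. Thus $\ell=\frac12\nabla\phi^\top\Gamma^+\nabla\phi$, and $\nabla^2\phi$ vanishes on $\ker\Gamma$. Taylor's theorem gives

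$$\phi(y+R)-\phi(y)\ge\nabla\phi(y)\cdot R-KR^\top\Gamma R.$$

Adding $R^\top\Gamma R/(2h)$ and minimizing over $R$ gives $-h\ell(y)/(1-2Kh)$. This proves (13).

Apply (13) with $y=x+M$ on the event $\{|M|\le\varepsilon\}$, whose complement has probability at most $Kh^2$. Since $\ell$ is Lipschitz, (7) and (12) bound the left side of (10) below by

$$\mathbb E\phi(x+M)-\phi(x)-h\ell(x)-Kh^{3/2}-o(1).$$

A second-order expansion of $\phi$, together with (7) and (11), proves (10).

*Step 3: Summation.* Sum (9) and (10) over blocks. The terms in $\phi$ telescope, and each block has expected duration at most $hB^2+K$. Therefore $\liminf B^\gamma(J_B-g(\mu))\ge\eta-K\sqrt h$. Let $h\downarrow0$ and then $\eta\uparrow\kappa_\gamma$. ∎

### B. The Proof of Theorem 1: Achievability and Part (c)

Put

$$\lambda=J_B-B^{-3},\quad \eta_B=B^\gamma(\lambda-g(\mu))\ge-1,\quad n=B^{3/2},\quad h=n/B^2.$$

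We must show that $\limsup\eta_B\le\kappa_\gamma$. Fix a small $\varepsilon>0$, and let $Q_\varepsilon$ be the set of points of $Q$ at distance at least $\varepsilon$ from its boundary.

*Step 1: Moves.* A *target* is a tuple $(u,\rho,c,\Sigma)$ with

$$|u|\le B^{1/8},\qquad(\rho,c,\Sigma)\in\mathcal K,\qquad\rho\le\mu-u/B.$$

Suppose first that $(\rho,c,\Sigma)$ is a convex combination of the triples of rules $a_j$, with weights $w_j>0$. By Carathéodory's theorem, the number of rules can be bounded in terms of $d$. Let $t_j$ be their mean durations, and draw independent $\vartheta_j$ uniformly from $[0,1]$.

On an auxiliary interval $[0,n)$, mark the points $(i+\vartheta_j)t_j/w_j$ for $i=0,1,\dots$. Run one frame of $a_j$ for each such mark, in the order of the marks. After it, write off the energy $t_j(\mu-u/B-\rho)$. We call this sequence a *move*.

First ignore the battery limits. The number of marks of type $j$ in $[0,s)$ has mean $sw_j/t_j$ and differs from that mean by at most one. Given the marks, the expected battery displacement up to $s$ is therefore $su/B+O(1)$. The move has $O(n)$ frames, mean duration $n$ and mean cost $nc$. Its total displacement $Z$ satisfies

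$$\mathbb EZ=nu/B,\qquad\operatorname{Cov}Z=n\Sigma+O(1).$$

Call the move *good* if all partial displacements, and all individual vectors $A_k$ and $H_k$, have norm at most $B^{7/8}$. Since $\sqrt n=B^{3/4}$, (A1) and the martingale maximal inequalities show that this fails with probability $O(B^{-q})$ for every $q$.

In the real system, replace each rule by its feasible version from (A2), and never write off more than is stored. At the end of the move, also write off everything above $\bar e=Bb-K_0\mathbf 1$. For large $B$, a good move starting in $BQ_\varepsilon$ is unaffected by these changes.

For each $B$, fix a finite list of moves whose parameters approximate every target within $B^{-3}$. This is possible by compactness, after slightly lowering the coordinates of $u$ where needed.

*Step 2: A value function.* On $[0,\bar e]$, define $W_0=0$ and

$$W_{j+1}(e)=\min\Big\{0,\ \min_{\text{moves}}\mathbb E_e\Big[\sum(C_k-\lambda T_k)+W_j(e')\Big]\Big\},$$

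where $e'$ is the state after the move. These functions decrease in $j$.

By (A3), we can go from any state to any $e\le\bar e$ in $O(B)$ expected frames, by recharging and then writing off the excess. The expected value of $\sum(C_k-\lambda T_k)$ during this return is at most $KB$.

If $W_j(e)<-KB$, we could follow the corresponding policy, return to $e$, and repeat. By the renewal reward theorem, the average cost would be below $\lambda<J_B$, which is impossible. Hence $W=\lim W_j$ takes values in $[-KB,0]$. For every listed move, it satisfies

$$W(e)\le\mathbb E_e\Big[\sum(C_k-\lambda T_k)+W(e')\Big].$$

Put $F(x)=W(Bx)+B\nu\cdot x$, so that $|F|\le KB$. Let $\xi=Z/B$ for a good move and $\xi=0$ otherwise. For every target, the approximating move gives

$$F(x)\le n\Big(c-\lambda-\frac{\nu\cdot u}{B}\Big)+\mathbb EF(x+\xi)+o(h),\qquad x\in Q_\varepsilon,\tag{14}$$

where

$$|\xi|\le B^{-1/8},\qquad\mathbb E\xi=hu+o(h),\qquad\mathbb E\xi\xi^\top=h\Sigma+o(h).\tag{15}$$

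Bad moves contribute $o(h)$ by the Cauchy–Schwarz inequality. All errors are uniform in $x$ and in the target. The law of $\xi$ does not depend on $x$, so (14) is preserved, on a smaller box, under averages and suprema of translates of $F$.

*Step 3: The case $\gamma=1$.* Fix $u$, a matrix $\Sigma\in\mathcal S(\mu)$ and a small $t>0$. Mix an optimal triple at $\mu$ that has covariance $\Sigma$ with an optimal triple at $\mu-tu$, giving the latter weight $1/(tB)$. This is a target with drift parameter $u$ and covariance $\Sigma+o(1)$. Dividing (14) by $B$ gives

$$F(x)/B\le h\big(\omega(tu)/t-\eta_B\big)+\mathbb EF(x+\xi)/B+o(h).$$

Convolve $F/B$ with a fixed smooth probability density supported in the ball of radius $\varepsilon$. The resulting functions have derivatives of every order bounded uniformly in $B$. Along a subsequence realizing $\limsup\eta_B$, they converge with their derivatives to a function $\phi$.

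Apply Taylor's theorem and (15), divide by $h$, and let $B\to\infty$ and then $t\downarrow0$. This shows that $\phi$ satisfies (2) on $Q_{5\varepsilon}$ with $\eta=\limsup\eta_B$, which is therefore finite. Now (6) and $\varepsilon\downarrow0$ give $\limsup\eta_B\le\kappa_1$.

*Step 4: An oscillation bound for $\gamma=2$.* For $\Sigma\in\mathcal S(\mu-u/B)$, inequality (14) reads

$$F(x)\le h\big(B^2\omega(u/B)-\eta_B\big)+\mathbb EF(x+\xi)+o(h).\tag{16}$$

Here $B^2\omega(u/B)\le K|u|^2$ for $|u|\le B^{1/8}$. To repeat Step 3, we need a solution of (16) with bounded oscillation. We show that

$$\hat F(y)=\sup_{|x-y|<\varepsilon/2}F(x)$$

has oscillation bounded independently of $B$ on $Q_{3\varepsilon}$.

Fix $y\in Q_{3\varepsilon}$. On the ball $|x-y|<2\varepsilon$, put

$$s(x)=4\varepsilon^2-|x-y|^2\le1,\qquad\psi(x)=\Lambda_2\,s(x)^{-10}.$$

The constants $\Lambda_1,\Lambda_2$ are chosen below. Let $x^*$ maximize $F-\psi$ within $h^2$, and write $s=s(x^*)$. Comparison with $y$ gives $\psi(x^*)=O(B)$, so $1/s=O(B^{1/10})$. In particular, $|\xi|=o(s)$.

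Suppose that $|x^*-y|\ge\varepsilon/2$. Choose $u$ of length $\Lambda_1/s$, pointing from $x^*$ to $y$. This is allowed for large $B$, since $1/10<1/8$. We have $\nabla\psi(x^*)\cdot u\le-10\varepsilon\Lambda_1\Lambda_2s^{-12}$. Within distance $B^{-1/8}$ of $x^*$, we also have $|\nabla^2\psi|\le K\Lambda_2s^{-12}$. Thus (15) gives

$$\mathbb E\psi(x^*+\xi)-\psi(x^*)\le h\Lambda_2s^{-12}(K-10\varepsilon\Lambda_1).$$

Combining this with (16) and the choice of $x^*$, we obtain for large $B$

$$0\le K\Lambda_1^2s^{-2}+2+\Lambda_2s^{-12}(K-10\varepsilon\Lambda_1),$$

where $K$ does not depend on $\Lambda_1$ or $\Lambda_2$. This is false if $10\varepsilon\Lambda_1\ge K+1$ and $\Lambda_2>K\Lambda_1^2+2$.

With these constants, therefore, $|x^*-y|<\varepsilon/2$. It follows that $F(x)\le\hat F(y)+\psi(x)+h^2$ throughout the ball. Hence $\hat F(y')\le\hat F(y)+K$ whenever $|y'-y|\le\varepsilon$, where $K$ depends on $\varepsilon$. A chain of boundedly many such steps proves the oscillation bound.

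*Step 5: The case $\gamma=2$.* The function $\hat F$ is lower semicontinuous and satisfies (16) on $Q_{2\varepsilon}$. Subtract a constant, convolve as in Step 3, and extract a smooth limit $\phi$ along a subsequence realizing $\eta=\limsup\eta_B$.

Given $u$ and $\Sigma\in\mathcal S(\mu)$, use the sequences $u_B,\Sigma_B$ of Definition 3 in (16). In the limit, (2) holds on $Q_{5\varepsilon}$ with $\Sigma$ replaced by a limit point $\Sigma'$ of $\Sigma_B$. These matrices are uniformly bounded and satisfy $\Gamma\Sigma'\Gamma=\Gamma\Sigma\Gamma$.

Taking arbitrarily large $u\in\ker\Gamma$ shows that $\nabla\phi\perp\ker\Gamma$. Hence $\Sigma':\nabla^2\phi=\Sigma:\nabla^2\phi$, and (2) itself holds on $Q_{5\varepsilon}$. As before, (6) gives $\limsup\eta_B\le\kappa_2$. Together with Appendix A, this proves (a) and (b).

*Step 6: Part (c).* Here $g$ does not depend on $\mu$. By Alexandrov's theorem [16], a convex function has a second-order expansion at almost every interior point of its domain.

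Define $\mathcal V(r)$ in the same way as $\mathcal S(r)$, using the covariance of the pair $(\Xi,A)$. This set does not depend on $\mu$, and $\mathcal S(r)$ is its image under a linear map that depends only on $\mu$. On the interior of the domain of $g$, the map $\mathcal V$ has compact values and a closed graph. It is therefore Borel for the Hausdorff metric.

By Lusin's theorem and the Lebesgue density theorem [16], almost every $\mu$ is a density point of a set on which $\mathcal V$ is continuous. For such a $\mu$ and any $u$, that set contains points $\mu-u_B/B$ with $u_B\to u$. Then $\mathcal S(\mu-u_B/B)\to\mathcal S(\mu)$, which gives the second condition of Definition 3. ∎

### C. The Proof of Proposition 1

As $x$ ranges over $Q$, the number $w\cdot x$ ranges over an interval of length $\beta_w$.

(i) Condition (2) says that $\nabla\phi-\nu\in\partial g(\mu)$ and $\frac12\Sigma:\nabla^2\phi\ge\eta$. Take $\phi=(p+\nu)\cdot x+f(w\cdot x)$, with $f'$ increasing linearly from $0$ to $1$. This gives the lower bound. If $\partial g(\mu)$ is the segment, every admissible $\phi$ has this form with $0\le f'\le1$. Integrating $\sigma_w^2f''\ge2\eta$ then gives equality. If $\partial g(\mu)$ is a point, then $\phi$ is affine and $\kappa_1=0$.

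(ii) Take $\phi=f(w\cdot x)$, and put $q=w^\top\Gamma^+w$. For $\eta>0$, condition (2) becomes

$$\sigma_w^2f''\ge2\eta+q(f')^2.$$

Dividing by the right side and integrating gives $\beta_w<\pi\sigma_w^2/\sqrt{2\eta q}$. Conversely, under this condition a tangent function $f'$ solves the corresponding equation on the whole interval. If $\Gamma$ has rank one, every admissible $\phi$ has this form. If $\Gamma=0$, every admissible $\phi$ is constant.

(iii) Let $\varrho$ be the probability density on $Q$ proportional to $\prod_i\sin^2(\pi x_i/b_i)$. Put $u=\frac12\Sigma\nabla\log\varrho$ in (2) and integrate against $\varrho$. The terms in $\phi$ add up to $\frac12\int\nabla\cdot(\varrho\,\Sigma\nabla\phi)=0$. The covariance of $\nabla\log\varrho$ is $\operatorname{diag}(4\pi^2/b_i^2)$, which gives the bound. In the diagonal case, sums of the one-dimensional functions from (ii) approach it. ∎

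### D. The Proof of Theorem 2

*Step 1: Optimal stopping facts.* Let $f$ be progressively measurable with $f+P$ bounded, and let $U=\mathcal T_\alpha[f]$ with $\alpha>0$. By (S2), the discounted gain is continuous on $[0,\infty]$ and dominated by an integrable variable. The classical theorem on Snell envelopes [17, Sec. 2.1] then gives the following facts:

- $U$ is nonnegative and has a right-continuous version with left limits.
- From any finite stopping time $\sigma$, the first zero of $U$ is optimal.
- The process $U_t+\int_0^t(f_s-\alpha U_s)\,ds$ is a supermartingale, and it is a martingale between $\sigma$ and that zero.

Raising $\alpha$ amounts to stopping at an independent exponential time. Hence $\mathcal T_\alpha[f]$ increases as $\alpha\downarrow0$. If $f\le c-P$ with $c>0$, then (S1) bounds it by $cK_c$.

For $f=c-P$, the optimal time $\tau$ has nonnegative gain. Its gain with $c+1$ in place of $c$ is at most $(c+1)K_{c+1}$. Subtracting,

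$$\mathbb E\Big[\int_\sigma^\tau e^{-\alpha(s-\sigma)}ds\,\Big|\,\mathcal G_\sigma\Big]\le(c+1)K_{c+1}.\tag{17}$$

As $\alpha\downarrow0$, these optimal times therefore increase to a limit for which (17) holds with $\alpha=0$. Passing to the monotone limit gives the facts above for $V^c:=\mathcal T_0[c-P]$, with $\alpha=0$. For $c\le0$, simply $V^c=0$.

*Step 2: The recursion and its monotonicity.* Put $\theta=\mathbb Ee^{-\mu\tau}$. By (S2) and the Cauchy–Schwarz inequality, the numerator in (3) is at most $\Phi_n+K\sqrt\theta$. Hence $0\le\delta_n<\infty$ when $\Phi_n<0$. The definition of $\delta_n$ gives

$$U^{(n)}_0=\delta_n+\sup_\tau\Big[\mathbb E\int_0^\tau e^{-\mu s}f^{(n)}_s\,ds-\delta_n\theta\Big]=\delta_n.$$

Step 1 and integration by parts give $U^{(0)}=\mathcal T_\mu[\lambda-P+\mu U^{(0)}]$. Since $\delta_1\ge0$, it follows that $U^{(1)}\ge U^{(0)}$. If $U^{(n)}\ge U^{(n-1)}$, then (3) gives first $\delta_{n+1}\ge\delta_n$ and then $U^{(n+1)}\ge U^{(n)}$.

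Using $\tau=\infty$ to bound $U^{(n-1)}$ from below, we also obtain, for $n\ge2$ and $\lambda\ge0$,

$$\Phi_n\ge\delta_{n-1}-\bar\delta,\qquad\bar\delta:=\int_0^\infty(1+\mu s)e^{-\mu s}\,\mathbb EP_s\,ds.\tag{18}$$

*Step 3: The zeros.* Put $\lambda_0=\infty$. We show by induction that $\Phi_n$ is defined on $(-\infty,\lambda_{n-1})$ and has a unique zero $\lambda_n>0$ there.

Every operation in the recursion preserves convexity and monotonicity in $\lambda$. Thus $\Phi_n$ is continuous, and it is strictly increasing because of the term $\lambda$ in $f^{(n)}$. At $\lambda=0$, all the $U^{(j)}$ vanish, so $\Phi_n(0)<0$. Clearly $\Phi_1\to\infty$ as $\lambda\to\infty$.

Let $n\ge2$ and $\lambda\uparrow\lambda_{n-1}$. Then $\Phi_{n-1}\to0$, while $U^{(n-2)}$ stays bounded. A deterministic time $\tau=t$ in (3) gives

$$\liminf\delta_{n-1}\ge\int_0^\infty e^{-\mu s}\,\mathbb EP_{t+s}\,ds-K.$$

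The right side is unbounded in $t$, since (S1) and Fatou's lemma give $t^{-1}\int_0^t\mathbb EP_s\,ds\to\infty$. By (18), $\Phi_n\to\infty$. This completes the induction.

*Step 4: Verification.* Set $\lambda=\lambda_B$. Define $v(0)=0$ and, for $1\le j\le B$,

$$v(j)=v(j-1)-U_0^{(B-j)},\qquad N_t(j)=v(j-1)-U^{(B-j)}_t.$$

Then $N_0(j)=v(j)$ and $N_t(j)\le v(j-1)$. Within a frame, once the battery is nonempty, consider the process

$$\int_0^t(P_s-\lambda)\,ds+N_t(E(t)).\tag{19}$$

At a level $j<B$, put $n=B-j$. An arrival changes $N$ by $U^{(n)}-U^{(n-1)}-\delta_n$. After compensating the arrivals, the increment of (19) is a martingale increment minus

$$dU^{(n)}_t+\big(f^{(n)}_t+\mu\delta_n-\mu U^{(n)}_t\big)\,dt.$$

At level $B$, the increment is $-[dU^{(0)}_t+(\lambda-P_t)\,dt]$. By Step 1, (19) is a submartingale, and it is a martingale until the time (4). That time has finite mean by (17), since $U^{(B-1)}\le V^c$ for some $c$.

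If the frame starts with an empty battery, let $Y_1$ be the first arrival time. Then

$$\mathbb E\Big[\int_0^{Y_1}(P_s-\lambda)\,ds+N_{Y_1}(1)\Big]=v(0)-\Phi_B(\lambda)=v(0).$$

Since $N$ is bounded, optional stopping gives, for every initial level $j$ and every feasible rule,

$$\mathbb E[C-\lambda T+v(e')]\ge v(j),$$

with equality for (4). Now sum over frames. Energy causality forces $\sum_{k\le N}\mathbb ET_k\ge N/\mu$, and $v$ is bounded. Hence $J_B=\lambda_B$, and (4) is optimal. ∎

### E. The Proof of Corollary 1

*Step 1: The average-constrained problem.* Put $f(y)=y\,g(1/y)$, the least cost of a frame of mean length $y$. This function is convex, and $f''(1/\mu)>0$. Let $c_0=f'(1/\mu)$, and let $\tau_c$ be the first zero of $V^c$.

The times $\tau_c$ increase with $c$, and $\mathbb E\tau_c$ maximizes $cy-f(y)$. At $c=c_0$, the unique maximizer is $1/\mu$. Hence $\tau^*:=\tau_{c_0}$ attains $g(\mu)$, and $\tau_c\to\tau^*$ in $L^1$ as $c\to c_0$.

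For any rule $\tau$, define its deficit

$$\Delta(\tau)=V_0^{c_0}-\mathbb E\int_0^\tau(c_0-P_t)\,dt\ge0.$$

At level $c$, continuing beyond $\tau_c$ has nonpositive expected gain, while continuing up to $\tau_c$ has nonnegative expected gain. This remains true when independent information is added to the filtration. Comparing $\tau$ with $\tau\wedge\tau_c$ and with $\tau\vee\tau_c$ gives

$$\Delta(\tau)\ge(c-c_0)\,\mathbb E(\tau-\tau_c)^+\quad(c>c_0),$$
$$\Delta(\tau)\ge(c_0-c)\,\mathbb E(\tau_c-\tau)^+\quad(c<c_0).$$

Consequently,

$$\Delta(\tau)\to0\quad\text{implies}\quad\mathbb E|\tau-\tau^*|\to0.\tag{20}$$

In particular, $\tau^*$ is unique. Summing $\Delta\ge0$ over frames and using energy causality also gives $J_B\ge c_0-\mu V_0^{c_0}=g(\mu)>0$.

*Step 2: A rule set satisfying (A1)–(A3).* Let $B\ge2$ and $\lambda=J_B$. By (18), $\delta_{B-1}\le\bar\delta$. The martingale property in Appendix D, together with $U^{(B-2)}\le U^{(B-1)}$, gives

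$$U^{(B-1)}\le V^{\lambda+\mu\delta_{B-1}}\le V^{\bar c},\qquad\bar c:=\max\{J_1+\mu\bar\delta,\ c_0+1\}.$$

Let $\bar\tau$ be the first zero of $V^{\bar c}$ after the second arrival time $Y_2$. For every $B\ge2$, the optimal rule (4) lies between $\tau_{g(\mu)}$ and $\bar\tau$. Define

$$\mathcal A=\{\tau:\ \tau\le\bar\tau,\ \mathbb E\tau\ge t_0\},\qquad t_0=\min\{1/(2\mu),\ \mathbb E\tau_{g(\mu)}\}.$$

Here $t_0>0$, because $P_0=0$ and $P$ is right-continuous. Restricting to $\mathcal A$ does not change $J_B$. Neither does allowing write-offs, which the sensor can simulate by bookkeeping.

Iterating (17) with Markov's inequality shows that $\bar\tau$ has an exponential tail. With (S2) and Hölder's inequality, this gives the moment bounds in (A1). Wald's identity gives $\mathbb EH=\mu\mathbb ET$. For (A2), replace $\tau$ by $\tau\vee Y_1$ when $e<1$. For (A3), take $\tau=Y_2$.

For $r$ near $\mu$ and $c\in\partial f(1/r)$, the rules $\tau_{c\pm\epsilon}$ belong to $\mathcal A$ when $\epsilon$ is small. Their mixtures of mean $1/r$ have cost tending to $f(1/r)$ as $\epsilon\downarrow0$. So the tradeoff function of $\mathcal A$ agrees with $g$ near $\mu$.

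*Step 3: The covariance.* Since $g'(\mu)<0$, every optimal triple at $\mu$ has $\rho=\mu$. Approximate it by convex combinations of rules $\tau_j\in\mathcal A$ with weights $w_j$. Choosing $\tau_j$ with probability proportional to $w_j/\mathbb E\tau_j$ turns each combination into a randomized rule $\tau$, and the deficits of these rules tend to zero.

By (20) and the uniform moment bounds, $S=H(\tau)-1$ converges in $L^2$ to $H(\tau^*)-1$. The limit is independent of the randomization, so the averaged conditional variances converge to its variance. Since $\tau^*$ is independent of the arrivals,

$$\mathcal S(\mu)=\{\sigma^2\},\qquad\sigma^2=\mu\operatorname{Var}H(\tau^*)=\mu\big(1+\mu^2\operatorname{Var}\tau^*\big).$$

Thus $\mu$ is regular. Theorem 1(b) and Proposition 1(ii) give (5).

*Several sensors.* For the example in Section V, replace $Y_2$ by the first time at which every sensor has received two arrivals, and let a rule also name the sender. Steps 2 and 3 then verify (A1)–(A3). They give $\Gamma=g''(\mu)\mathbf 1\mathbf 1^\top$ and $\mathbf 1^\top\Sigma\mathbf 1=\sigma^2$ for every optimal covariance $\Sigma$. Theorem 1(b) and Proposition 1(ii) therefore give the stated limit within this rule set. A single merged battery can simulate any policy of the $d$ sensors, so (5) supplies the matching converse for all policies. ∎
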